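# How fast should one explore? The optimal migration rate on lattices and homogeneous networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multiplicative growth in a random environment with a finite correlation time $\tau$ is expected to be fastest at an intermediate migration rate $J^*$. We prove this on every infinite homogeneous network, without a tree approximation, and show that $J^*$ always lies strictly inside the frozen phase. We then locate the optimum. For noise of strength $\sigma$ and $\tau\to0$, we find $J^*\sim\sigma/\sqrt{12\tau}$ in one dimension and $J^*\sim(\sigma^2/2\pi)\ln(1/\sigma^2\tau)$ in two. In higher dimensions and on trees, $J^*$ converges to the critical point of the directed polymer. In the columnar limit $\tau\to\infty$, $J^*$ equals $\sigma/\sqrt\tau$ up to logarithms in every dimension. The best growth rate is obtained in both limits.

---

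A population that never moves depends on the luck of a single site, while one that moves incessantly feels only the average environment. The same holds for capital shared between assets, or for a vortex line among elongated defects. Gueudré, Dobrinevski and Bouchaud [1] turned this remark into a model. They established an optimal migration rate within a tree approximation, and supported its existence in one dimension by perturbation theory and simulations. Later work treated other noises and networks, and argued that optimal growth is localized [2,3]. Mean-field variants [4] and systems of finitely many patches [5] have also been studied. On $\mathbb Z^d$, it is known rigorously, under noisiness and mixing hypotheses, that migration raises the growth rate and that the gain disappears for very slow or very fast migration [6]. To our knowledge, none of these works says *where* the optimum lies on a lattice, or how much growth it yields. Our purpose is to answer both questions.

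Consider an infinite, connected, vertex-transitive graph of finite degree $z$, such as $\mathbb Z^d$ or a regular tree. The model [1,7] is
$$
\partial_tZ_i=\frac Jz\sum_{j\sim i}(Z_j-Z_i)+\eta_i(t)Z_i,\qquad Z_i(0)=1, \tag{1}
$$
where the $\eta_i$ are independent, centred, stationary Gaussian processes with correlator $\Gamma(t)=\frac{\sigma^2}{2\tau}e^{-|t|/\tau}$. Here $J$ is the *total* rate of departure from a site, twice the rate per bond used for the chain in [1]. Noise averages are written $\langle\cdot\rangle$, and we set $\epsilon=\sigma^2\tau$ and $\beta=\sigma/\sqrt J$. The sign $\sim$ between two quantities means that their ratio tends to one. Constants $C$ depend only on the graph and may change from line to line.

The growth rate and its annealed counterpart are
$$
c(J)=\lim_{t\to\infty}t^{-1}\langle\ln Z_i(t)\rangle,\qquad c_a(J)=\lim_{t\to\infty}t^{-1}\ln\langle Z_i(t)\rangle .
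$$
The system is *frozen* when $c<c_a$. Let $c_0$ be the growth rate for white noise ($\tau=0$), and $\Delta=\sigma^2/2-c_0\ge0$ the white-noise freezing gap. Let $p_t$ be the return probability of the random walk with jump rate $J$, and put
$$
\bar c(J)=\int_0^\infty\Gamma(t)\,p_t\,dt .
$$
Below, $c^*$ is the maximum of $c$ and $J^*$ is *any* maximizer. We prove four statements.

**(A)** On every such graph and for every $\tau>0$,
$$
\bar c-\Delta-2\bar c\sqrt{\tau\Delta}\;\le\;c\;\le\;\frac{\bar c}{1-\tau\bar c}, \tag{2}
$$
the upper bound holding when $\tau\bar c<1$. Moreover $c\to0$ as $J\to0$, and $c\sim\bar c\to0$ as $J\to\infty$. An optimum $0<J^*<\infty$ exists, with $c^*>0$.

**(B)** The optimum is frozen: $c(J^*)<c_a(J^*)$.

**(C)** For $J\ge\sigma^2$, on every such graph,
$$
1-2\beta-12J\tau\;\le\;\frac{c_0-c}{\epsilon J/2}\;\le\;1+2\beta . \tag{3}
$$
As $\tau\to0$ at fixed $\sigma$,
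$$
\begin{aligned}
\mathbb Z:&\quad J^*\sim\frac{\sigma}{\sqrt{12\tau}}, &\quad \frac{\sigma^2}2-c^*&\sim\sigma^2\sqrt{\frac{\epsilon}{12}},\\
\mathbb Z^2:&\quad J^*\sim\frac{\sigma^2}{2\pi}\ln\frac1\epsilon, &\quad \frac{\sigma^2}2-c^*&\sim\frac{\sigma^2\epsilon}{4\pi}\ln\frac1\epsilon,\\
\text{transient graphs}:&\quad J^*\to J_c, &\quad \frac{\sigma^2}2-c^*&\sim\frac{\epsilon J_c}{2}.
\end{aligned}\tag{4}
$$
Here $J_c=\inf\{J:\Delta(J)=0\}\in(0,\infty)$ is the white-noise freezing point.

**(D)** On $\mathbb Z^d$, for every $d\ge1$, as $\epsilon\to\infty$,
$$
c^*=\frac{\sigma}{\sqrt{2\tau}}\sqrt{d\ln\epsilon+O(\ln\ln\epsilon)},\qquad
(\ln\epsilon)^{-C}\le\frac{J^*\sqrt\tau}{\sigma}\le C\sqrt{\ln\epsilon}. \tag{5}
$$

Statement (A) proves the large-$J$ laws predicted in [1] and fixes their constants. It gives $c\sim\sigma^2/\sqrt{8J\tau}$ on $\mathbb Z$ and $c\sim\sigma^2\ln(J\tau)/(2\pi J\tau)$ on $\mathbb Z^2$. On a transient graph, $c\sim\sigma^2\mathcal G/(2J\tau)$, with $\mathcal G$ the mean number of visits to the starting point. Statement (B) proves the picture put forward in [2,3]. Statements (C) and (D) are our main results. They show that the natural guess, one move per correlation time, fails in both limits: $J^*\tau\to0$ for fast noise and $J^*\tau\to\infty$ for slow noise.

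We begin with the path representation. Let $X$ be the walk started at an origin $o$, with average $\mathrm E$ and kernel $p_t(x,y)$. Symmetry and the Cauchy–Schwarz inequality give $p_t(x,y)\le p_t$. On an infinite connected regular graph, $p_t\le C/\sqrt{Jt}$ [8]. The spectral theorem gives $p_t=\int e^{-Jt\lambda}\nu(d\lambda)$, where $\nu$ is a probability measure on $[0,2]$ of mean one. Hence
$$
\bar c=\frac{\sigma^2}2\int\frac{\nu(d\lambda)}{1+J\tau\lambda}\ge\frac{\sigma^2}2-\frac{\epsilon J}2,\qquad \partial_J\bar c<0. \tag{6}
$$
By the Feynman–Kac formula, $Z_o(t)$ has the law of
$$
Z_t=\mathrm E\,e^{H(X)},\qquad H(X)=\int_0^t\eta_{X_s}(s)\,ds .
$$
Half the variance of $H(X)$ is the self-attraction
$$
A=\int_{0<s'<s<t}\Gamma(s-s')\,\mathbf 1_{X_s=X_{s'}}\,ds\,ds'\le\frac{\sigma^2t}2,
$$
and $\mathrm EA/t\to\bar c$. We write $H_0$ for the white-noise energy and $W_t=\mathrm E\,e^{H_0-\sigma^2t/2}$.

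We shall use Gaussian interpolation [9]. If the covariance of the energy is changed by $k(X,X')$, then $\langle\ln Z_t\rangle$ changes by
$$
\frac12\int_0^1dr\,\big\langle\mu_r^{\otimes2}[k(X,X)-k(X,X')]\big\rangle, \tag{7}
$$
where $\mu_r$ is the Gibbs measure on paths after a fraction $r$ of the change.

Resampling the noise after a given time corresponds to $-\epsilon\le k\le0$. With Jensen's inequality, (7) therefore gives $\langle\ln Z_{t+s}\rangle\ge\langle\ln Z_t\rangle+\langle\ln Z_s\rangle-\epsilon/2$. Thus $c$ exists, $0\le c\le\sigma^2/2$, and
$$
\Delta\le-\langle\ln W_T\rangle/T\quad\text{for every }T>0. \tag{8}
$$
The Gaussian Poincaré inequality gives $\operatorname{Var}\ln Z_t\le\sigma^2t$, so $c$ is also the typical rate. Since $A$ is additive in time up to $\epsilon/2$, the convex function $\Lambda(\theta)=\lim t^{-1}\ln\mathrm Ee^{\theta A}$ exists too, and $c_a=\Lambda(1)$. Finally, $e^{Jt}Z_t$ is a power series in $J$ with positive coefficients. Hence $c+J$ and $c_0+J$ are convex in $\ln J$, and in particular continuous.

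The upper bound in (2) follows from a supermartingale. Define
$$
w_s(y)=\int_0^s\Gamma(s-s')\mathbf 1_{X_{s'}=y}\,ds',\qquad g(x,y)=\int_0^\infty e^{-t/\tau}p_t(x,y)\,dt,
$$
and $U_s=\sum_yg(X_s,y)w_s(y)$. Then $\dot A=w_s(X_s)$ and $0\le U\le\sigma^2g(o,o)/2=\tau\bar c$. We have $\dot w=-w/\tau+\Gamma(0)\delta_{X_s}$, and the generator of the walk maps $g$ to $g/\tau-\delta$. The drift of $U$ is therefore $\bar c-\dot A$.

Take $\theta$ of either sign with $\theta\tau\bar c<1$, and let $\kappa=\theta/(1-\theta\tau\bar c)$. The drift of $(1+\kappa U)e^{\theta A-\kappa\bar cs}$, divided by the exponential, is
$$
\theta\kappa\,(U-\tau\bar c)\,\dot A-\kappa^2\bar c\,U\le0 .
$$
The factor $1+\kappa U$ is bounded below by a positive constant. With Jensen's inequality for the lower bound, we obtain
$$
\theta\bar c\le\Lambda(\theta)\le\frac{\theta\bar c}{1-\theta\tau\bar c}. \tag{9}
$$
Since $c\le\Lambda(1)$, the upper bound is proved.

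For the lower bound we complete the coloured noise to a white one. Let $e_X(s)$ be the vector $\delta_{X_s}$ for $s\in[0,t]$, and zero at other times. Since $\int_{\mathbb R}\Gamma=\sigma^2$, the covariance of $H_0$ minus that of $H$ is the bilinear form, evaluated on $e_X$ and $e_{X'}$, associated with
$$
q(f)=\int_{-\infty<s'<s<\infty}\Gamma(s-s')\,\|f(s)-f(s')\|^2\,ds\,ds'\ge0. \tag{10}
$$
We may thus write $H_0=H+G$, where $G$ is an independent Gaussian field of variance $q(e_X)=\sigma^2t-2A$.

It follows that $Z_t$ is the average over $G$ of $\mathrm E\,e^{H_0-\sigma^2t/2+A}$. Similarly, $\mathrm Ee^{-\theta A}$ is the full noise average of $\mathrm E\,e^{H_0-\sigma^2t/2-\theta A}$. If $\mu$ is the white-noise Gibbs measure, Jensen's inequality gives
$$
\langle\ln Z_t\rangle\ge\langle\ln W_t\rangle+\langle\mu[A]\rangle,\qquad
\ln\mathrm Ee^{-\theta A}\ge\langle\ln W_t\rangle-\theta\langle\mu[A]\rangle .
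$$
Eliminating $\langle\mu[A]\rangle$ and using (9), we find for all $\theta>0$
$$
c\ge-\Delta-\frac{\Delta+\Lambda(-\theta)}\theta\ge\bar c-\Delta-\frac\Delta\theta-\theta\tau\bar c^2 .
$$
Optimizing over $\theta$ proves (2).

To exploit (2) we need to bound $\Delta$, which we do by a martingale argument of the type found in [10]. Put $R(T)=\int_0^Tp_{2s}\,ds$ and suppose that $\sigma^2R(T)<1$. Two independent walks coincide at time $s$ with probability at most $p_{2s}$, wherever they start. Expanding the exponential of their overlap gives $\langle W_T^2\rangle\le\chi:=1/(1-\sigma^2R(T))$.

Write the martingale $W$ as $e^{N-[N]/2}$, where $[N]$ is the quadratic variation of the continuous martingale $N$. Let $\zeta$ be the time at which $[N]$ reaches $h=4\ln(8\chi)$. Since $W^{1/2}e^{[N]/8}$ is a supermartingale, Hölder's inequality gives
$$
\langle W_\zeta\mathbf 1_{\zeta\le T}\rangle\le\chi^{1/3}e^{-h/12}=\tfrac12 .
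$$
Hence $\langle W_T\mathbf 1_{\zeta>T}\rangle\ge1/2$, and $\mathrm{Prob}(\zeta>T)\ge1/(4\chi)$ by Cauchy–Schwarz. The argument can be restarted at any stopping time, because the later growth factor of $W$ is a convex combination of copies of $W$. For integer $k$ this yields the first bound below, and (8) yields the second:
$$
\mathrm{Prob}([N]_T\ge kh)\le\Big(1-\frac1{4\chi}\Big)^k,\qquad
\Delta\le\frac{8\chi\ln(8\chi)}T. \tag{11}
$$

We can now finish (A). Taking $T$ to be a small multiple of $J/\sigma^4$ shows that $\Delta\le C\sigma^4/J$. On a recurrent graph $J\bar c\to\infty$ as $J\to\infty$. On a transient graph we may let $T\to\infty$ in (11) when $J$ is large, so that $\Delta=0$. In both cases $\Delta=o(\bar c)$ and $\bar c\to0$, so (2) gives $c\sim\bar c$.

For small $J$, let $W_1(y)$ be the part of $W_1$ due to paths ending at $y$. For $0<\theta<1$, subadditivity of $x^\theta$ gives $\langle W_m^\theta\rangle\le(\sum_y\langle W_1(y)^\theta\rangle)^m$. There are at most $z^k$ sites at distance $k$. Paths that jump and end at such a site have mean weight at most $J^{\max(k,1)}$. As $J\to0$ only the immobile path contributes to the sum, which tends to $e^{-\theta(1-\theta)\sigma^2/2}$. Since $\theta\langle\ln W_m\rangle\le\ln\langle W_m^\theta\rangle$ and $\theta$ is arbitrary, $\Delta\to\sigma^2/2$. By (7) and (10), $c\le c_0\to0$. Continuity of $c$ then proves (A).

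Let us turn to (B). The function $c+J$ is convex in $\ln J$ and touches $c^*+J$ from below at $J^*$. Its slope there is therefore $J^*$, and
$$
c(vJ^*)\ge c^*-J^*(v-1-\ln v)\quad\text{for all }v>0. \tag{12}
$$
Thus $c$ decreases at most quadratically near its maximum.

The annealed rate, in contrast, decreases linearly. After a change of time unit, multiplying $J$ by $v>1$ amounts to dividing $A$ by $v$ and replacing $\tau$ by $v\tau$. The latter change lowers $A$ for every path, because it lowers the power spectrum $\sigma^2/(1+\omega^2\tau^2)$. Therefore
$$
c_a(vJ)\le v\Lambda(1/v)\le c_a(J). \tag{13}
$$

Recall the entropy inequality $Q[F]\le\mathrm{Ent}(Q)+\ln\mathrm Ee^F$, where $\mathrm{Ent}(Q)$ is the entropy of a law $Q$ relative to the free one. Choosing for $Q$ the walk with rate $J'$ gives $\Lambda(1)\ge\bar c(J')-O((J-J')^2)$. By (6), $\Lambda(1)>\bar c$, whereas $\Lambda'(0)=\bar c$ by (9). So $\Lambda$ is not linear on $[0,1]$, and $\Lambda'(1^-)>\Lambda(1)$. This means that $v\Lambda(1/v)$ has a strictly negative right derivative at $v=1$. If $c(J^*)=c_a(J^*)$, then (12) and (13) would give $c>c_a$ just above $J^*$, which is impossible. This proves (B).

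We now derive (3), which says that each jump costs $\epsilon/2$. Suppose that $n$ jumps cut $[0,t]$ into intervals of lengths $\gamma_1,\dots,\gamma_{n+1}$, and set
$$
S=\sum_{k=1}^n(1-e^{-\gamma_k/\tau})(1-e^{-\gamma_{k+1}/\tau}).
$$
In (10), the pairs $s'<s$ that straddle a given instant have total weight $\epsilon/2$. For $f=e_X$, the squared norm is at most twice the number of jumps between $s'$ and $s$, plus the number of endpoints of $[0,t]$ between them. If $s',s\in[0,t]$ are separated by exactly one jump, it equals $2$. Hence
$$
\epsilon S\le q(e_X)\le\epsilon(n+1),\qquad q(e_X-e_{X'})\ge\epsilon S_2, \tag{14}
$$
where $S_2$ is $S$ computed from the merged jump times of $X$ and $X'$.

The jumps can be counted by an entropy argument. Let $Q$ be a law of jump times whose entropy relative to the Poisson process of rate $\rho$ is at most $\theta^2\rho t+O(1)$, with $0<\theta\le1$. We claim that, as $t\to\infty$,
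$$
Q[n]\le\rho t(1+2\theta)+O(1),\qquad Q[S]\ge\rho t(1-2\theta-6\rho\tau)-O(1). \tag{15}
$$
The first bound is the entropy inequality for $F=\theta n$, with $e^\theta-1\le\theta+\theta^2$. For the second, let $\phi_s=1-2e^{-\gamma(s)/\tau}$, where $\gamma(s)$ is the time elapsed since the last jump strictly before $s$, or since $0$. Then $S\ge\sum_{\rm jumps}\phi-1$ and $\int_0^t\phi\ge t-2\tau(n+1)$. The variable
$$
F=-\theta\sum_{\rm jumps}\phi+\rho\int_0^t(1-e^{-\theta\phi_s})\,ds
$$
satisfies $\mathrm Ee^F=1$, and $1-e^{-\theta\phi}\ge\theta\phi-\theta^2$. The entropy inequality and $Q[n]\le3\rho t+O(1)$ give the claim.

Now interpolate between $H$ and $H_0$. Gaussian integration by parts shows that the mean energy under $\mu_r$ is at most $\sigma^2t$. The mean logarithm of the partition function is nonnegative, so $\langle\mathrm{Ent}(\mu_r)\rangle\le\sigma^2t=\beta^2Jt$. Averaging over the noise and retaining only the jump times can only lower the entropy. Thus (15) holds with $\theta=\beta$, for one replica with $\rho=J$ and for two merged replicas with $\rho=2J$.

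The integrand of (7), including its prefactor, is $\frac14\langle\mu_r^{\otimes2}[q(e_X-e_{X'})]\rangle$. By (14) it is at least $\frac\epsilon4\langle\mu_r^{\otimes2}[S_2]\rangle$. By positivity of $q$ it is at most $\frac12\langle\mu_r[q(e_X)]\rangle\le\frac\epsilon2\langle\mu_r[n+1]\rangle$. Inserting (15) proves (3).

The same count applies to the law $Q$ with density proportional to $e^A$. Its entropy is at most $\sigma^2t/2-\mathrm EA\le\epsilon(Jt+1)/2$. Also $\ln\mathrm Ee^A\le Q[A]\le\sigma^2t/2-\epsilon Q[S]/2$. For $\epsilon\le2$, (15) gives
$$
c_a(J)\le\frac{\sigma^2}2-\frac{\epsilon J}2\big(1-\sqrt{2\epsilon}-6J\tau\big). \tag{16}
$$

We can now locate the optimum for fast noise. Let $D=\sigma^2/2-c\ge\Delta$, with minimum $D^*$. By scaling, $\Delta/J$ depends only on $\beta$. It is nondecreasing in $\beta$, as one sees by averaging out an independent part of the noise.

On a transient graph, the two limits found in the proof of (A) show that $0<J_c<\infty$ and that $\Delta$ vanishes exactly for $J\ge J_c$. Equations (2) and (6) at $J_c$ give $D^*\le\epsilon J_c/2$. Hence $\Delta(J^*)\to0$ and $\liminf J^*\ge J_c$. Conversely, suppose that $J^*\ge J_1$ along a sequence $\tau\to0$, with $J_1$ fixed. Then (13) and (16) give $D^*\ge(1-o(1))\epsilon J_1/2$. This excludes $J_1>J_c$, and letting $J_1\uparrow J_c$ proves the last line of (4).

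In low dimensions we use the following behaviour as $J\to\infty$, proved below:
$$
\Delta\sim\frac{\sigma^4}{24J}\ \text{ on }\mathbb Z,\qquad
\ln\frac J\Delta\sim\frac{2\pi J}{\sigma^2}\ \text{ on }\mathbb Z^2. \tag{17}
$$
Trying $J=\sigma/\sqrt\tau$ in (3) shows that $D^*\to0$. Since $\Delta$ is now bounded away from zero on bounded intervals, $J^*\to\infty$. The upper bound in (2), together with (6), forces $J^*\tau\to0$. Whenever $J\to\infty$ and $J\tau\to0$, (3) reads
$$
D(J)=\Delta(J)+(1+o(1))\,\epsilon J/2 .
$$
On $\mathbb Z$, minimizing $\sigma^4/(24J)+\epsilon J/2$ gives the first line of (4).

On $\mathbb Z^2$, let $J_2=(\sigma^2/2\pi)\ln(1/\epsilon)$. Trying $(1+\delta)J_2$ for arbitrary $\delta>0$ gives $D^*\le(1+o(1))\epsilon J_2/2$, and hence $J^*\le(1+o(1))J_2$. The inequality $\Delta(J^*)\le D^*$ gives $J^*\ge(1-o(1))J_2$. The second line of (4) follows.

It remains to justify (17). Its discrete-time analogues are due to Nakashima [11] and to Berger and Lacoin [12]. We adapt their methods to continuous time and claim no novelty for this step. Set $J=1$, so that the noise strength is $\beta\to0$.

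Tile $\mathbb Z^d$ by boxes of side $\ell$, indexed by $\mathbb Z^d$. Let $\overline W_T$ be $W_T$ averaged over starting points in box $0$. For $T\ge\ell^2$ and $0<\theta<1$, coarse graining [13] gives
$$
e^{-\theta(T+\ell^2)\Delta}\le C_\theta\,(T/\ell^2)^{d/2}\,\langle\overline W_T^{\,\theta}\rangle^{1-\theta}. \tag{18}
$$
To see this, cut time into $m$ periods of length $\ell^2+T$. Average out the noise during the first $\ell^2$ units of each period, which raises $\langle W^\theta\rangle$. The heat-kernel bound $p_t(x,y)\le Ct^{-d/2}e^{-|x-y|/\sqrt t}$, valid for $t\ge1$, shows that the kernel of a noiseless stretch is at most $C\ell^{-d}e^{-|j-k|}$ between boxes $j$ and $k$.

Decompose according to the boxes occupied at both ends of each noisy stretch. Subadditivity of $x^\theta$ and independence give $\langle W^\theta\rangle\le(C_\theta\sum_k\langle\overline W_T(k)^\theta\rangle)^m$, where $\overline W_T(k)$ counts paths ending in box $k$. Each term is bounded both by $\langle\overline W_T^{\,\theta}\rangle$ and, through Jensen's inequality, by $Ce^{-\theta|k|\ell/\sqrt T}$. Combine these two bounds with exponents $1-\theta$ and $\theta$, and sum over $k$, to obtain (18).

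For $d=1$, let $\mathcal Z$ solve the continuum Itô equation $\partial_t\mathcal Z=\frac12\partial_x^2\mathcal Z+\dot{\mathcal W}\mathcal Z$, with space-time white noise $\dot{\mathcal W}$ and $\mathcal Z(0,\cdot)=1$. We use three published facts.

1. For fixed $M$, the partition functions $W_{M/\beta^4}$ started from the sites $x$ can be coupled to $\mathcal Z(M,\beta^2x)$ with an $L^2$ error tending to zero uniformly in $x$ [14].
2. $M^{-1}\ln\mathcal Z(M,0)\to-1/24$ in probability as $M\to\infty$ [15].
3. $M^{-1}\ln\langle\mathcal Z(M,0)^\theta\rangle\to(\theta^3-\theta)/24$ for every $\theta>0$ [16].

Take $T=M/\beta^4$ with $M\ge1$. Applying (11) on $O(M)$ stretches, each with $\chi\le2$, gives $\langle(\ln W_T)^2\rangle\le CM^2$. This bound passes to $\mathcal Z$ and provides uniform integrability, first as $\beta\to0$ and then as $M\to\infty$. Facts 1 and 2, with (8), give $\limsup\Delta/\beta^4\le1/24$.

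Next take $\ell=\lfloor\beta^{-2}\rfloor$, so that $\overline W_T\to I_M:=\int_0^1\mathcal Z(M,y)\,dy$ in $L^2$. The unit-time continuum propagator from $y$ to $0$, multiplied by $e^{y^2/2}$, has a law independent of $y$ [17]. Evolving for one more unit of time and using concavity of $x^\theta$, we get $\langle I_M^\theta\rangle\le C_\theta\langle\mathcal Z(M+1,0)^\theta\rangle$. Let $\beta\to0$ and then $M\to\infty$ in (18). Fact 3 gives $\liminf\Delta/\beta^4\ge(1-\theta)(1-\theta^2)/24$, and $\theta\to0$ completes this case.

For $d=2$ we have $R(T)\sim(\ln T)/(2\pi)$. Fix $\delta\in(0,1)$. The upper bound on $\Delta$ is (11) with $\ln T=2\pi(1-\delta)/\beta^2$. For the lower bound, set
$$
u=e^{2\pi(1+\delta)/\beta^2},\quad\ell=\lceil u^{(1+\delta)/2}\rceil,\quad T=2\ell^2,\quad r=\lceil1/\beta\rceil,\quad R=R(u),
$$
so that $\beta^2R\to1+\delta$. Write the noise as $\beta\,dB_x$ and consider the chain observable
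$$
Y=\sum_{x_0\in\Omega}\ \sum_{x_1,\dots,x_r}\int\prod_{i=1}^rp_{t_i-t_{i-1}}(x_{i-1},x_i)\prod_{i=0}^rdB_{x_i}(t_i).
$$
Here $\Omega=[-\ell/\beta,\ell/\beta]^2$, $0<t_0<\ell^2$ and $0<t_i-t_{i-1}<u$. For small $\beta$ all times are below $T$. We have $\langle Y^2\rangle=|\Omega|\ell^2R^r$.

Weighting the noise by $\overline W_T$ amounts to drawing a walk $X$ from box $0$ and adding $\beta\mathbf 1_{X_t=x}\,dt$ to $dB_x$. Hence
$$
\langle\overline W_TY\rangle\sim Y_0:=\beta^{r+1}R^r\ell^2,\qquad
\langle Y^2\rangle/Y_0^2\le C\beta^{-4}(\beta^2R)^{-r}\to0 .
$$

The moment $\langle\overline W_TY^2\rangle$ is a sum of nonnegative diagrams with three lines, namely two chains and the walk. Each vertex lies on exactly two lines. The diagram with no vertex on the walk equals $\langle Y^2\rangle$. Those in which one chain ends before the other begins add up to at most $Y_0^2$.

There are at most $3^{2r+3}$ other time-ordered diagrams. Each has at most $2r+2$ vertices, with consecutive time gaps at most $u$. Sum over positions from the last vertex to the first. A vertex with two incoming kernels contributes at most $p_\gamma$, where $\gamma$ is the preceding gap, and integration over $\gamma$ gives at most $C\ln u$.

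Two vertices are exceptional: the first one, and the one where the third line starts. Their time integrals give at most $\ell^2u$. Their position sums together give at most $1$ if the first vertex is on the walk. Otherwise they give at most $|\Omega|/\ell^2$, because the walk occupies a given site with probability at most $\ell^{-2}$. These diagrams therefore total at most
$$
C\,3^{2r}\beta^{-2}\ell^2u\,(C\ln u)^{2r}\le\ell^4u^{-\delta+o(1)}=o(Y_0^2),
$$
since $Y_0\ge\ell^2$ for small $\beta$.

By Chebyshev's inequality, the event $Y>Y_0/2$ has probability tending to $0$ under the original law, and to $1$ under the weighted law. Cauchy–Schwarz on this event and on its complement gives $\langle\overline W_T^{\,1/2}\rangle\to0$. Then (18) yields $\Delta\ge\ell^{-2}$ for small $\beta$. Letting $\delta\to0$ proves (17), and with it (C).

We finally consider the columnar limit (D), which the travelling-wave method of [1] did not reach. Set $\tau=1$ and $\eta=K\xi$, where $\xi$ has unit variance and $K=\sqrt{\epsilon/2}\to\infty$. Put $L=\ln K$ and $a=\sqrt{2dL}$, and let $|x|$ be the graph distance to the origin.

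A simple strategy bounds $c^*$ from below. Take $J=K/L$, $\lambda=K/L^3$, and a box of side $\lfloor\lambda\rfloor$ containing the origin. At the start of each time slot of length $1/L$, select the best site of the box. Travel there along a shortest path within a time $1/L^2$, and stay until the slot ends.

A prescribed journey of $k\le d\lambda$ steps has probability $e^{-\lambda}(\lambda/2d)^k/k!\ge e^{-C\lambda}$. Including the waiting, the logarithmic cost per unit time is at most $CK/L$. The mean maximum of $\xi$ over the box is $b=a-O(\ln L/a)$. The mean of $\xi$ at the target stays above $e^{-1/L}b$ throughout the slot. During travel we bound $\xi$ by its minimum over the box, whose mean is $-b$. Hence
$$
c^*\ge Kb(1-3/L)-CK/L\ge K\Big(a-\frac{C\ln L}a\Big). \tag{19}
$$

For $J>K^6$ we have $\bar c\le C/K$, so (2) excludes an optimum there. For $J\le K^6$ we can reduce to the finite horizon $T=L^3$:
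$$
c\le\langle\ln Z_T\rangle/T+CK/L. \tag{20}
$$
Indeed, paths with more than $2K^6t$ jumps in time $t$ have mean total weight at most $e^{K^2t+(e-1)Jt-2K^6t}\le1$, and can be discarded. For $t=mT$, the positions of the other paths at multiples of $T$ form at most $e^{CLm}$ sequences. The weight of each sequence is at most a product of $m$ partition functions of duration $T$ with prescribed starting points.

The logarithm of this product has mean $m\langle\ln Z_T\rangle\ge0$. By Gaussian concentration it is sub-Gaussian with variance parameter $2K^2t$, and this needs no independence between periods. The largest deviation among all sequences thus has mean at most $CK\sqrt{tLm}=CKt/L$. This proves (20).

Next we exclude fast migration. Up to time $T$, the retained paths stay in a box $\Omega$ with $\ln(2|\Omega|)\le8dL$. By the $\ell^2$ energy estimate, their weight is at most $|\Omega|^{1/2}\exp\int_0^TE(s)\,ds$, where
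$$
E(s)=\sup_\varphi\Big\{K\sum_x\xi_x(s)\varphi_x^2-J\mathcal E(\varphi)\Big\},\qquad
\mathcal E(\varphi)=\frac1{2d}\sum_{\text{edges}}(\varphi_x-\varphi_y)^2,
$$
and $\varphi$ runs over unit vectors supported in $\Omega$.

Let $\bar\xi_x$ be the average of $\xi$ over 32 consecutive sites along an axis, starting at $x$. Summation by parts and Cauchy–Schwarz give
$$
\Big|\sum_x(\xi_x-\bar\xi_x)\varphi_x^2\Big|\le C\max|\xi|\,\sqrt{\mathcal E(\varphi)},
$$
where the maximum is over sites within distance 32 of $\Omega$. Thus $E\le K\max_\Omega|\bar\xi|+CK^2\max\xi^2/J$. Since $\langle\max_\Omega|\bar\xi|\rangle\le\sqrt{2\ln(2|\Omega|)/32}\le a/2$, (20) gives
$$
c\le Ka/2+CK^2L/J+CK/L .
$$
Comparison with (19) shows that $J^*\le CK\sqrt L$.

For the remaining bounds, note that a path with $n$ jumps has $|X_s|\le n$. For $0<\theta\le K$ this implies
$$
H\le\theta n+\int_0^T\sup_x\big(K\xi_x(s)-\theta|x|/T\big)\,ds .
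$$
The mean of the supremum is at most $(K/a)\ln\sum_xe^{a^2/2-a\theta|x|/(KT)}$. For large $K$ this is at most $K[a+(d/a)\ln(T/\theta)]$. Together with (20), we obtain
$$
c(J)\le J(e^\theta-1)+K\Big[a+\frac da\ln\frac{L^3}\theta+\frac CL\Big]. \tag{21}
$$
With $J=J^*$ and $\theta=1/L$, this matches (19), so $c^*=K[a+O(\ln L/a)]$. With $J=J^*e^{-\theta}$, we combine (21) with (12) and (19) to get
$$
\theta J^*\ge\frac Ka\,(d\ln\theta-C\ln L).
$$
Choosing for $\theta$ a sufficiently large power of $L$ gives $J^*\ge KL^{-C}$. Restoring units proves (5).

In conclusion, the compromise between exploring and exploiting takes a simple form when the noise is fast. Moving too little costs the freezing gap $\Delta(J)$, and each move costs $\sigma^2\tau/2$. To leading order the geometry enters only through the first cost, so maximizing growth on a transient network drives the system to the freezing transition. Two questions remain open. We have not shown that the maximizer is unique, although our results hold for all maximizers. We have also not determined the logarithmic factor in $J^*$ in the columnar limit, which would be needed for a quantitative comparison with vortex pinning by long defects.
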